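\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\dif}{\mathrm d}
\newcommand{\pf}{\operatorname{pf}\!}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Dispersive shocks of arbitrary strength in non-integrable equations of Korteweg--de Vries type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Since the work of Gurevich and Pitaevskii, a dispersive shock has been described as a rarefaction wave of Whitham's modulated equations that joins a harmonic wave to a solitary wave. For integrable equations it is computed from Riemann invariants. For other equations, its existence at large amplitude is a standing assumption of the theory. Here this assumption is proved for generalized, possibly quasilinear, Korteweg--de Vries equations with a concave characteristic speed. These include the Schamel equation, the logarithmic KdV equation, and the defocusing equations of every odd degree. First, at every periodic wave the modulated system is shown to be strictly hyperbolic, with a genuinely nonlinear middle field. For semilinear equations, concavity is also necessary for this. Then every integral curve of that field is shown to start at a harmonic wave, and dispersive shocks of any prescribed strength are constructed. Neither the jump nor the distance to an integrable equation is assumed to be small. Finally, a lower bound is obtained on the speed of the leading soliton. For the strongest shocks of the Schamel equation, it exceeds the prediction of El's fitting method by thirteen percent.
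\end{abstract}

\section{Introduction}

This work is concerned with the resolution of a jump by dispersion, as it occurs in undular bores and collisionless plasmas. We consider the equations
\begin{equation}\label{eq:kdv}
\partial_t v+\partial_x\big(p(v)+\kappa(v)v_{xx}+\tfrac12\kappa'(v)v_x^2\big)=0,
\end{equation}
where $p$ and $\kappa>0$ are smooth on an open interval $I$. They are Hamiltonian, with energy density $\frac12\kappa(v)v_x^2-F(v)$, where $F'=p$. The case $\kappa=1$ is the generalized Korteweg--de Vries equation (gKdV).

Take as initial datum a step from $v_-$ on the left to $v_+$ on the right, for which $\partial_tv+\partial_xp(v)=0$ would produce a shock. Gurevich and Pitaevskii \cite{GP} proposed to replace this shock by a fan of slowly modulated periodic waves. The fan is a self-similar solution of Whitham's equations \cite{Whi}, whose amplitude vanishes at one edge and whose wavenumber vanishes at the other. The \emph{Gurevich--Pitaevskii problem} is to find such a solution for given $v_\pm$.

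\paragraph{Framework} Our basic assumption is
\begin{itemize}
\item[(H)] $p'$ and $1/\kappa$ are concave, and $p'$ is not constant on any interval.
\end{itemize}
We solve the Gurevich--Pitaevskii problem in two situations, the first with a convex flux and the second with a nonconvex one:
\begin{itemize}
\item[(A)] (H) holds, $I$ is unbounded above, and $p''>0$;
\item[(B)] (H) holds, $I=\R$, $\kappa=1$, and $p$ is odd.
\end{itemize}
The conditions $p''>0$, $p'''\le0$ are those under which H\"owing \cite{How} proved the stability of all solitary waves of (gKdV).

\paragraph{Examples} On $I=(0,+\infty)$, case (A) contains
$$\partial_tv+v^\sigma\partial_xv+\partial_x^3v=0,\qquad 0<\sigma\le1,$$
in particular the Schamel equation of plasma physics ($\sigma=1/2$). It also contains the logarithmic KdV equation ($p'=\log v$), the saturating law $p'=v/(1+v)$, the laws $p=v^{-\sigma}$ with $\sigma>0$, and positive combinations of these fluxes. Each may be combined with $\kappa=v^{-n}$, $0\le n\le1$. Case (B) contains the defocusing equations
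$$\partial_tv-\partial_x(v^{2n+1})+\partial_x^3v=0,\qquad n=1,2,3,\dots$$

For KdV, the strict hyperbolicity and genuine nonlinearity of the modulated equations were proved by Levermore \cite{Lev}, and the dispersive shock is explicit \cite{GP}. The modified KdV and Gardner equations are treated in \cite{EHS,Gardner}. All this rests on Riemann invariants, which come from integrability.

For non-integrable equations, the standard tool is El's fitting method \cite{El,EH,Kam}, which predicts the speeds of the two edges. It takes for granted that the modulated system is strictly hyperbolic and genuinely nonlinear, and that one of its integral curves connects the edges. This is Assumption A5 in Hoefer's study of dispersive fluids \cite{Hoe}, where it is also found to break down for some large jumps. Hyperbolicity can be expressed through derivatives of an action integral \cite{BJ,JZ,BNR2}. Benzoni-Gavage, Mietka and Rodrigues \cite{BMR} determined the eigenfields near the harmonic limit and near the soliton limit. They ask when two constant states can be joined by a dispersive shock, and they point out that rigorous answers are confined to integrable equations. Away from the two limits, hyperbolicity and genuine nonlinearity are usually tested numerically; see \cite{BNR} and, for a recent example, \cite{HV}.

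Our approach resembles that of Benzoni-Gavage, Noble and Rodrigues \cite{BNR}. They decide the type of the modulated system without Riemann invariants, by regarding it as a matrix pencil in the integration constants of the profile equation. They evaluate this pencil numerically, after factoring the two turning points out of the potential as in \cite{BJ}. Our observation is that under (H) the remaining factor is concave, and that this alone settles the matter at every amplitude. The integration constants are the coefficients of a quadratic polynomial, the discriminant is a Lorentzian metric on such polynomials, and concavity forces the pencil to have a timelike eigenvector, that is, a positive polynomial. Along the corresponding integral curves the periodic orbits are nested. This monotonicity replaces the Riemann invariants.

In Section \ref{s:mod} we prove that under (H) the modulated system is strictly hyperbolic at every periodic wave, and that its middle field is genuinely nonlinear (Theorem \ref{thm:gnl}). We also check that for (gKdV) the concavity of $p'$ is necessary. In Section \ref{s:GP} we prove the main result, Theorem \ref{thm:main}: a dispersive shock joins $v_-$ to $v_+$ whenever $v_+<v_-$ in case (A), and whenever $v_+<v_-<0$ in case (B). In Section \ref{s:practice} we treat general steps and bound the speed of the leading soliton from below (Theorem \ref{thm:speed}). One estimate needed in case (B) is left to the Appendix.

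Our statements concern the modulated equations, as the Gurevich--Pitaevskii problem does. We do not prove that the fans approximate exact solutions of \eqref{eq:kdv}. Nor do we prove that the shock with given endstates is unique.

\section{Periodic waves and modulated equations}\label{s:mod}

\subsection{General material}

\paragraph{Traveling waves} The profile of a traveling wave of speed $c$ satisfies
$$\tfrac12\kappa(v)v_x^2=q(v)-F(v),\qquad q(v)=\mu+\lambda v+\tfrac12cv^2,$$
where $\mu$ and $\lambda$ are constants of integration. A nonconstant periodic profile oscillates between consecutive simple zeros $v_1<v_2$ of $q-F$. With brackets denoting divided differences, we have on all of $I$
\begin{equation}\label{eq:R}
q(v)-F(v)=(v-v_1)(v_2-v)R(v),\qquad R(v)=F[v_1,v_2,v]-\tfrac12c.
\end{equation}
These formulas define $q$ and $R$ for any triple $(v_1,v_2,c)$, even if $v_1=v_2$. Up to translations, periodic waves form the open set
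$$\cW=\{(v_1,v_2,c)\in I^2\times\R:\ v_1<v_2,\ R>0\text{ on }[v_1,v_2]\}.$$
The polynomial $q$ is a local coordinate on $\cW$, so that tangent vectors are elements of the space $\cP$ of polynomials of degree at most two.

Since $R''(v)=2F[v_1,v_2,v,v,v]$, under (H) the function $R$ is concave on $I$. It is not constant on any interval, since $F$ is not quadratic there. Consequently, for any triple,
\begin{equation}\label{eq:min}
R(z_2)>\min\{R(z_1),R(z_3)\}\qquad\text{if }z_1<z_2<z_3.
\end{equation}

\paragraph{Modulated equations} We denote by $\Xi=1/k$ the period, by $\langle\cdot\rangle$ the mean over a period, and by
$$\Theta(q)=2\int_{v_1}^{v_2}\sqrt{2\kappa(q-F)}\,\dif v$$
the action. Its differential is $\Theta'[b]=\Xi\langle b(v)\rangle$ for $b\in\cP$. On a profile, the fluxes of the conserved densities $v$ and $v^2/2$ equal $q'(v)$ and $vq'(v)-q(v)$. The modulated system of \cite{Whi,BNR} is therefore
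\begin{equation}\label{eq:W}
\left\{\begin{array}{l}
\partial_Tk+\partial_X(ck)=0,\\[3pt]
\partial_T\langle v\rangle+\partial_X(c\langle v\rangle+\lambda)=0,\\[3pt]
\partial_T\langle v^2/2\rangle+\partial_X(c\langle v^2/2\rangle-\mu)=0.
\end{array}\right.
\end{equation}

For $a,b\in\cP$, the expression
$$\Delta(a,b)=a'b'-ab''-a''b$$
is a constant, and $\Delta(a,a)$ is the discriminant of $a$. The form $\Delta$ has signature $(+,+,-)$. Its null vectors are, up to sign, the squares of affine functions. If $\Delta(a,a)<0$, then $a$ has no real zero and has the sign of $a''$.

By taking $b=1,v,v^2/2$, we see that \eqref{eq:W} is equivalent for smooth solutions to
$$\Theta''[\partial_Tq+c\,\partial_Xq,\,b]+\Xi\,\Delta(\partial_Xq,b)=0\qquad\text{for all }b\in\cP.$$
This is the action form of \cite{BNR2,BMR}. When $\Theta''$ is nondegenerate, the system is evolutionary. Its characteristic speeds $s$ and right eigenvectors $a$ are then given by
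\begin{equation}\label{eq:eig}
\Theta''[a,\cdot]=\nu\,\Delta(a,\cdot),\qquad s=c+\Xi/\nu.
\end{equation}

\paragraph{Projective frames} Higher derivatives of $\Theta$ are Hadamard finite parts,
$$\Theta''[a,b]=-\frac1{\sqrt2}\pf\int_{v_1}^{v_2}\frac{ab\sqrt\kappa}{(q-F)^{3/2}}\,\dif v,\qquad
\Theta'''[a,a,a]=\frac3{2\sqrt2}\pf\int_{v_1}^{v_2}\frac{a^3\sqrt\kappa}{(q-F)^{5/2}}\,\dif v.$$
These are defined by analytic continuation in the exponent, which has no pole at half-integers. Hence they may be differentiated in parameters, transformed by smooth changes of variable, and integrated by parts with no boundary terms at $v_1,v_2$.

Let $h=(v_2-v_1)/2$. We call \emph{frame} an affine function $\ell$, positive on $[-1,1]$, with $\ell(-1)\ell(1)=1/h$. The ratio $\ell(1)/\ell(-1)$ is free. We set
$$v(y)=v_1+\frac{1+y}{\ell(-1)\ell(y)},\qquad\omega(y)=\sqrt{1-y^2},\qquad y\in[-1,1].$$
Then $v(1)=v_2$, $v'=\ell^{-2}$, and $(v-v_1)(v_2-v)=h\omega^2/\ell^2$. Direct differentiation gives the classical identities of Bol,
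\begin{equation}\label{eq:bol}
\big(\ell f(v)\big)''=\ell^{-3}f''(v),\qquad\big(\ell^2f(v)\big)'''=\ell^{-4}f'''(v).
\end{equation}
It also shows that $b\mapsto\hat b=\ell^2b(v)$ is an automorphism of $\cP$ that preserves $\Delta$. The choice $\ell=h^{-1/2}$ will be called the \emph{affine frame}.

In any frame,
\begin{equation}\label{eq:frame}
\Theta''[a,b]=2^{-1/2}h^{-3/2}\,\cM[\hat a\hat b\psi],\qquad
\Theta'''[a,a,a]=2^{-3/2}h^{-5/2}\,\cL[\hat a^3\chi],
\end{equation}
where $\psi=\ell^{-3}\kappa^{1/2}R^{-3/2}$, $\chi=\psi/R$, and
$$\cM[f]=-\pf\int_{-1}^1\frac f{\omega^3}=\int_{-1}^1f''\omega,\qquad
\cL[f]=3\pf\int_{-1}^1\frac f{\omega^5}=\int_{-1}^1f''\Big(\frac1\omega-2\omega\Big).$$
Here we have used $\omega''=-\omega^{-3}$ and $(\omega^{-1}-2\omega)''=3\omega^{-5}$. These formulas remain valid if $f$ is smooth near $\pm1$ and $f''$ is a measure. Both functionals vanish on odd functions and on constants, and
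\begin{equation}\label{eq:rec}
\cM[y^2]=\pi,\qquad\cM[y^4]=\tfrac32\pi,\qquad\cL[y^2f]=\cL[f]+3\cM[f].
\end{equation}
We shall write $J_j=\cM[y^j\psi]$.

\begin{lemma}\label{lem:conv}
Under (H), for every periodic wave and in every frame:
\begin{itemize}
\item[(i)] $\psi\psi''\ge\frac43(\psi')^2$, with strict inequality where $\partial_yR\ne0$; in particular $\psi^{-1/3}$ is concave;
\item[(ii)] $0\le\chi''\le\frac{10}3\,\psi''/R$;
\item[(iii)] $(\partial_y\log R)^2\le\frac53\,\psi''/\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:bol}, $N=\ell/\kappa$ and $S=\ell R$ are positive concave functions of $y$. We have $\psi=\ell^{-1}N^{-1/2}S^{-3/2}$ and $\chi=N^{-1/2}S^{-5/2}$. With $\alpha=\ell'/\ell$, $\beta=N'/N$ and $\gamma=S'/S$,
\begin{align*}
\frac{\psi''}\psi&=\big(\alpha+\tfrac12\beta+\tfrac32\gamma\big)^2+\alpha^2+\tfrac12\beta^2+\tfrac32\gamma^2-\frac{N''}{2N}-\frac{3S''}{2S},\\
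\frac{\chi''}\chi&=\tfrac14\big(3\beta^2+10\beta\gamma+35\gamma^2\big)-\frac{N''}{2N}-\frac{5S''}{2S},
\end{align*}
and $\partial_y\log R=\gamma-\alpha$.

The first square is $(\psi'/\psi)^2$. By Cauchy--Schwarz it is at most $3(\alpha^2+\frac12\beta^2+\frac32\gamma^2)$, with equality only if $\alpha=\beta=\gamma$. This gives (i).

The quadratic form in $\chi''/\chi$ is positive. The minimum over $\alpha$ of the one in $\psi''/\psi$ is $\frac18(5\beta^2+6\beta\gamma+21\gamma^2)$. Multiplied by $\frac{10}3$, this becomes $\frac14(\frac{25}3\beta^2+10\beta\gamma+35\gamma^2)$, whence (ii).

Finally, (iii) follows from $(\gamma-\alpha)^2\le\frac53(\alpha^2+\frac32\gamma^2)$.
\end{proof}

\subsection{Hyperbolicity and genuine nonlinearity}

\begin{theorem}\label{thm:gnl}
Assume (H). At every periodic wave of \eqref{eq:kdv}, the system \eqref{eq:W} is evolutionary and strictly hyperbolic, with characteristic speeds
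$$s_1<s_2<c<s_3.$$
The speed $s_2$ has a unique eigenvector $a\in\cP$ such that $\Delta(a,a)=-1$ and $a>0$ on $\R$. This field is genuinely nonlinear: $\dif s_2[a]>0$.
\end{theorem}

\begin{proof}
\emph{Step 1: hyperbolicity.} For a nonzero affine function $g$,
$$(g^4\psi)''=g^2\big(12(g')^2\psi+8gg'\psi'+g^2\psi''\big).$$
By Lemma \ref{lem:conv}(i), this is nonnegative and not identically zero. Hence
\begin{equation}\label{eq:null}
\Theta''[e,e]>0\qquad\text{for every nonzero null vector $e$ of $\Delta$.}
\end{equation}
We now argue as in Finsler's lemma on pairs of quadratic forms. By \eqref{eq:null}, $\Theta''[a,a]$ tends to $+\infty$ at infinity on the hyperboloid $\{\Delta(a,a)=-1,\ a>0\}$. It thus has a minimizer $a$, which solves \eqref{eq:eig} with a real eigenvalue $\nu_2$. The form $\Delta$ is positive definite on the orthogonal complement of $a$. So this plane has a $\Delta$-orthonormal basis of eigenvectors $b_1,b_3$, with real eigenvalues $\nu_1\le\nu_3$. In the basis $(b_1,a,b_3)$, the matrix of $\Theta''$ is $\operatorname{diag}(\nu_1,-\nu_2,\nu_3)$.

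The vector $a+b_1$ is null, so $\nu_2<\nu_1$. Next, for $e_z=(v-z)^2$ we have $\Delta(b,e_z)=-2b(z)$. Expanding $\Delta(e_z,e_z)=0$ in our basis gives $a^2=b_1^2+b_3^2$. As $\Theta''[a,b]$ is a linear function of the product $ab$, it follows that
$$\nu_1+\nu_2+\nu_3=0,$$
and so $\nu_2<0$. Finally, for $b=(v-v_1)(v_2-v)$ the finite part is an ordinary integral, and $\Theta''[b,b]<0$. This forces $\nu_1<0$. Therefore $\nu_2<\nu_1<0<\nu_3$, and \eqref{eq:eig} gives all the claims but the last one.

\emph{Step 2: reduction.} Let a dot denote the derivative in the direction $a$. Differentiating \eqref{eq:eig} and testing against $a$ gives $\dot\nu_2=-\Theta'''[a,a,a]$. Testing \eqref{eq:eig} against $1$ gives
\begin{equation}\label{eq:Xi}
\dot\Xi=\Theta''[a,1]=-\nu_2a''=-\nu_2\dot c.
\end{equation}
Hence $\dot s_2=\Xi\,\nu_2^{-2}\,\Theta'''[a,a,a]$.

We choose the frame so that $\hat a(1)=\hat a(-1)$, and call it the \emph{symmetric frame}. After multiplying $a$ by a positive constant, we have $\hat a=1+\eta y^2$ with $\eta>0$. The polynomials $1-\eta y^2$ and $y$ are $\Delta$-orthogonal to $\hat a$, so that
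\begin{equation}\label{eq:constraint}
J_0=\eta^2J_4,\qquad\cM[y\hat a\psi]=0.
\end{equation}
We have to prove that $\cL[\hat a^3\chi]>0$.

\emph{Step 3: a kernel estimate.} For $0\le\zeta<1$, let $K_n(\zeta)=\cL[y^n(y-\zeta)_+]$. Then $K_0=\omega^{-1}-2\omega$, and \eqref{eq:rec} gives $K_2=\omega^{-1}+\omega$. It also gives $K_6\ge K_4\ge K_2$, because the functions $y^n(y-\zeta)_+$ are convex. Similarly $\cL[y^2]=0$, $\cL[y^4]=3\pi$ and $\cL[y^6]>0$.

We expand $\chi$ by Taylor's formula at $0$, with integral remainder. The linear term does not contribute, since $\hat a$ is even. Using $\chi''\ge0$, we obtain
$$\cL[\hat a^3\chi]\ge9\pi\eta^2\chi(0)+\int_{-1}^1\Big(\frac{1+3\eta}\omega-(2-3\eta)\omega\Big)\chi''\,\dif\zeta.$$
The kernel is at least $(6\eta-1)\omega$, so we are done if $\eta\ge1/6$. It is also nonnegative for $|\zeta|\ge1/\sqrt2$. So for $\eta<1/6$, Lemma \ref{lem:conv}(ii) yields
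\begin{equation}\label{eq:lower}
\cL[\hat a^3\chi]\ge9\pi\eta^2\chi(0)-\tfrac{10}3(1-6\eta)\,J_0\max_{|y|\le1/\sqrt2}\frac1R.
\end{equation}

\emph{Step 4: the case $\eta<1/6$.} For $0\le\zeta<1$,
$$\cM[y^4(y-\zeta)_+]=\int_\zeta^1(5y^4-4\zeta y^3)\frac y\omega\,\dif y\le5\,\omega(\zeta).$$
Taylor's formula for $\psi$ thus gives $J_4\le\frac32\pi\psi(0)+5J_0$. By \eqref{eq:constraint},
\begin{equation}\label{eq:J0}
J_0\le\tfrac{36}{31}\cdot\tfrac32\pi\eta^2\psi(0)\le\tfrac74\pi\eta^2\psi(0).
\end{equation}
Since $\psi^{-1/3}$ is concave and positive on $[-1,1]$, we have $\psi(y)\ge(1+|y|)^{-3}\psi(0)\ge\psi(0)/5$ for $|y|\le1/\sqrt2$. For such $y$, Lemma \ref{lem:conv}(iii) and Cauchy--Schwarz give
$$\Big|\log\frac{R(v(y))}{R(v(0))}\Big|^2\le\frac53J_0\,\Big|\int_0^y\frac{\dif\zeta}{\psi\omega}\Big|\le\frac53J_0\,\frac{5\pi}{4\psi(0)}\le\frac{175}{48}\pi^2\eta^2\le36\eta^2,$$
where the last inequality uses $\pi^2<9.87$. We insert this and \eqref{eq:J0} in \eqref{eq:lower}. As $(1-6\eta)e^{6\eta}\le1$, we get
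$$\cL[\hat a^3\chi]\ge\big(9-\tfrac{35}6\big)\pi\eta^2\chi(0)>0.\qedhere$$
\end{proof}

\subsection{Necessity of concavity}

The following instability is of Benjamin--Feir type; compare the small amplitude criteria in \cite{BNR,BMR}. We include the short proof to show that Theorem \ref{thm:gnl} is sharp for (gKdV).

\begin{proposition}
If $\kappa=1$ and $p'$ is not concave, then \eqref{eq:W} has nonreal characteristic speeds at some periodic waves.
\end{proposition}

\begin{proof}
Fix an interval $[v_1,v_2]$ on which $p'''>0$, and let $c=-2/\varepsilon$ with $\varepsilon\downarrow0$. In the affine frame we may normalize $\psi=(1+\varepsilon F[v_1,v_2,v])^{-3/2}$, which multiplies the eigenvalues by a positive constant. Then $J_0=-G\varepsilon+O(\varepsilon^2)$ with $G>0$, while $J_1$, $J_3$, $J_2-\pi$ and $J_4-\frac32\pi$ are $O(\varepsilon)$. In the basis $(1,y,y^2)$, the determinant of the pencil \eqref{eq:eig} is
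$$(J_2-\nu)\big(J_0J_4-(J_2+2\nu)^2\big)+O(\varepsilon^2)$$
for bounded $\nu$. One root is close to $\pi$. Setting $J_2+2\nu=\sqrt\varepsilon\,z$ and dividing by $\varepsilon$, we find the other two, with $z\to\pm i\sqrt{3\pi G/2}$.
\end{proof}

\section{Application to the Gurevich--Pitaevskii problem}\label{s:GP}

\begin{definition}\label{def:dsw}
Let $v_+<v_-$. A \emph{dispersive shock} from $v_-$ to $v_+$ is a smooth solution $(v_1,v_2,c)\in\cW$ of \eqref{eq:W}, depending only on $s=X/T$ in a bounded interval $(s_-,s_+)$, with the following limits.
\begin{itemize}
\item As $s\downarrow s_-$, both $v_1$ and $v_2$ tend to $v_-$, and $k\to k_-\in(0,+\infty)$. Moreover, $s_-$ is the linear group velocity $p'(v_-)-3\kappa(v_-)(2\pi k_-)^2$.
\item As $s\uparrow s_+$, we have $k\to0$, $\langle v\rangle\to v_+$, and $(v_1,v_2,c)\to(v_+,v^*,s_+)$. These three numbers are the endstate, the crest and the speed of a solitary wave.
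\end{itemize}
\end{definition}

These are the matching conditions of \cite{GP,El}. The eigenvector $a$ of Theorem \ref{thm:gnl} is a smooth, nonvanishing vector field on $\cW$. We call \emph{orbit} a maximal solution of $\dot q=a$, and denote its parameter by $\tau\in(\tau_-,\tau_+)$. By \eqref{eq:R},
\begin{equation}\label{eq:flow}
\dot v_1=-\frac{a(v_1)}{2hR(v_1)}<0,\qquad\dot v_2=\frac{a(v_2)}{2hR(v_2)}>0,\qquad\dot c=a''>0.
\end{equation}
Along an orbit, $q(z)$ is strictly increasing for every $z\in\R$, and $k$ is strictly decreasing by \eqref{eq:Xi}. By Theorem \ref{thm:gnl}, an orbit can be reparametrized by $s=s_2$, and is then a self-similar solution of \eqref{eq:W}. Since $a$ does not vanish, an orbit cannot converge to a point of $\cW$ at either end. It remains to find out where orbits begin and end.

\subsection{The harmonic edge}

\begin{lemma}\label{lem:c}
Assume (H). For each compact interval $I_0\subset I$ there is a constant $C$ such that
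$$\dot c\le C|c|\,(\dot v_2-\dot v_1)\qquad\text{whenever }[v_1,v_2]\subset I_0\text{ and }c\le-C.$$
\end{lemma}

\begin{proof}
For $C$ large we have $1\le R\le|c|$ on $I_0$. The $v$-derivatives of $R$ do not depend on $c$, and are bounded. We work in the affine frame and normalize $\psi(0)=1$. Then $\psi'=O(h)$ and $\psi''=O(h^2)$ uniformly. Hence $J_0=O(h^2)$, while $J_1$, $J_3$, $J_2-\pi$ and $J_4-\frac32\pi$ are $O(h)$.

The claim is homogeneous in $a$, so we may write $a(v(y))=A_0+2A_1y+A_2y^2$ with $A_0+A_2=1$. Here $A_0,A_2>0$ and $A_1^2<A_0A_2$. Testing \eqref{eq:eig} against $A_0y+A_1y^2$ and $A_0-A_2y^2$, which are $\Delta$-orthogonal to $a$, we obtain
\begin{align*}
A_1(3A_0J_2+A_2J_4)&=-A_0^2J_1-(A_0A_2+2A_1^2)J_3,\\
A_2^2J_4&=A_0^2J_0+2A_1(A_0J_1-A_2J_3).
\end{align*}
For small $h$, the first relation gives $A_1=O(h)$, and then the second gives $A_2=O(h)$. The latter bound is trivial when $h$ is not small. We conclude by observing that $\dot c=2A_2/h^2$ and $\dot v_2-\dot v_1\ge1/(h|c|)$.
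\end{proof}

\begin{proposition}\label{prop:harm}
Assume (H). As $\tau\downarrow\tau_-$, every orbit satisfies the first condition of Definition \ref{def:dsw}, for some $v_-\in I$. The value $v_-$, viewed as a function on $\cW$, is continuous.
\end{proposition}

\begin{proof}
As $\tau$ decreases, the intervals $[v_1,v_2]$ shrink and $c$ decreases. By Lemma \ref{lem:c}, $c$ stays bounded. So the orbit has a limit $(v_1^-,v_2^-,c_-)$, with associated functions $q_-$ and $R_-$.

Fix $\tau$, and let $z$ be $v_1(\tau)$ or $v_2(\tau)$. Then $z\notin[v_1^-,v_2^-]$ and $q_-(z)<F(z)$, so $R_-(z)>0$ by \eqref{eq:R}. By concavity, $R_->0$ on $[v_1^-,v_2^-]$. As the limit is not in $\cW$, we must have $v_1^-=v_2^-=:v_-$. Moreover
$$\varrho:=R_-(v_-)=\tfrac12(p'(v_-)-c_-)>0.$$

It follows that $\Xi\to\pi\sqrt{2\kappa(v_-)/\varrho}$, that is, $\kappa(v_-)(2\pi k_-)^2=2\varrho$. In the affine frame, $\Theta''$ tends to $(\kappa(v_-)/2)^{1/2}\varrho^{-3/2}\cM[\hat a\hat b]$. The eigenvalues of $\cM[\hat a\hat b]$ relative to $\Delta$ are $-\pi/2$, $-\pi/2$ and $\pi$. Since $\nu_2$ is the least eigenvalue, $\Xi/\nu_2\to-4\varrho$. Thus $s_2\to c_--4\varrho=p'(v_-)-6\varrho$, as required.

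Finally, $v_-$ belongs to all the intervals $[v_1(\tau),v_2(\tau)]$. Their lengths tend to zero, and for fixed $\tau$ their endpoints depend continuously on the initial point. This proves continuity.
\end{proof}

\subsection{The soliton edge}

Near this edge it is convenient to write $v=v_1+2h\xi$ and
$$a=a_0(1-\xi)^2+2a_1\xi(1-\xi)+a_2\xi^2,$$
so that $a_0=a(v_1)$, $a_2=a(v_2)$ and $a_1^2<a_0a_2$. In this basis $\Delta(a,b)$ is proportional to $2a_1b_1-a_0b_2-a_2b_0$. Let $\phi=\kappa^{1/2}R^{-3/2}$. The values of
$$-\pf\int_0^1\xi^{j-3/2}(1-\xi)^{5/2-j}\phi\,\dif\xi,\qquad j=0,\dots,4,$$
will be denoted by $m_0,-m_1,-m_2,-m_3,m_4$. All the $m_j$ are positive, by \eqref{eq:null} for $j=0,4$ and because the integral converges otherwise.

\begin{lemma}\label{lem:bern}
Under (H),
\begin{gather}
a_0^2m_0-a_2^2m_4=2a_1(a_0m_1-a_2m_3),\label{eq:B1}\\
a_2/a_0\le(m_0/m_3)^{2/3}.\label{eq:B2}
\end{gather}
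\end{lemma}

\begin{proof}
Testing \eqref{eq:eig} against $a_0(1-\xi)^2-a_2\xi^2$ gives \eqref{eq:B1}. Testing it against $a_1(1-\xi)^2+a_2\xi(1-\xi)$ and $a_0\xi(1-\xi)+a_1\xi^2$ gives
\begin{align*}
a_1(a_0m_0-3a_2m_2)&=(a_0a_2+2a_1^2)m_1+a_2^2m_3,\\
a_1(a_2m_4-3a_0m_2)&=(a_0a_2+2a_1^2)m_3+a_0^2m_1.
\end{align*}
Thus $a_1\ne0$, and $a_1<0$ would imply $m_0m_4<9m_2^2$. On the other hand, applying \eqref{eq:null} to $(z(1-\xi)\pm\xi)^2$ and adding, we find $m_0z^4-6m_2z^2+m_4>0$ for all $z$. This means that $m_0m_4>9m_2^2$. So $a_1>0$, and the first relation yields $a_2^2m_3\le a_0a_1m_0\le a_0^{3/2}a_2^{1/2}m_0$.
\end{proof}

In case (A) we set $\cW_+=\cW$. In case (B), the map $(v_1,v_2,c)\mapsto(-v_2,-v_1,c)$ sends orbits to orbits. Hence the surface $v_1+v_2=0$ is a union of orbits. We call these \emph{symmetric}; they have $v_-=0$. We then let $\cW_+$ be the invariant part of $\cW$ where $v_1+v_2\le0$.

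For any triple with $v_1<v_2$,
\begin{equation}\label{eq:R12}
R(v_2)-R(v_1)=2hF[v_1,v_1,v_2,v_2]=\frac1{4h^2}\int_{v_1}^{v_2}p''(v)(v-v_1)(v_2-v)\,\dif v.
\end{equation}
This is positive in case (A). In case (B), $p''$ is odd and positive on $(-\infty,0)$, so \eqref{eq:R12} has the sign of $-(v_1+v_2)$.

\begin{proposition}\label{prop:sol}
Assume (A) or (B). Consider an orbit in $\cW_+$ such that $v_+:=\inf v_1$ belongs to $I$. Then:
\begin{itemize}
\item[(i)] $R(v_+)\ge0$ at every point of the orbit;
\item[(ii)] $v_2\le v_++125(v_--v_+)$ in case (A), and $v_2\le-v_+$ in case (B);
\item[(iii)] as $\tau\uparrow\tau_+$, the orbit tends to a triple $(v_+,v^*,c_+)$ for which $R(v_+)=0$, that is, $c_+=2F[v_+,v_+,v^*]$;
\item[(iv)] unless it is symmetric, the orbit is a dispersive shock from $v_-$ to $v_+$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For $\tau<\tau'$, the polynomial $q$ at time $\tau$ is smaller than $F$ at the point $v_1(\tau')$. So $R$ at time $\tau$ is positive there. Let $\tau'\uparrow\tau_+$.

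(ii) Case (B) is clear. In case (A), let $D=v_1-v_+$ and $H=v_2-v_+$. The functions $R$ and $1/\kappa$ are concave and nonnegative at $v_+$. They are also nondecreasing, the first because $p''>0$ and the second because it is concave and positive on a half-line. Therefore, for $0\le\xi\le1$, each of them lies between its value at $v_1$ and $1+2h\xi/D$ times that value. In particular $\phi$ is nonincreasing, and
$$\phi(\xi)\ge\phi(0)(1+2h\xi/D)^{-2},\qquad\frac{\phi(0)}{\phi(1)}\le\Big(\frac HD\Big)^{1/2}\Big(\frac{R(v_2)}{R(v_1)}\Big)^{3/2}.$$
Hence $m_3\ge\frac38\pi\phi(1)$, and
\begin{align*}
m_0&=\int_0^\infty\xi^{-3/2}\big(\phi(0)-(1-\xi)_+^{5/2}\phi(\xi)\big)\,\dif\xi\\
&\le\phi(0)\int_0^\infty\xi^{-3/2}\min\Big\{1,\frac{5H}{2D}\xi\Big\}\,\dif\xi=4\phi(0)\sqrt{\frac{5H}{2D}}.
\end{align*}
It follows that $m_0/m_3\le8(H/D)(R(v_2)/R(v_1))^{3/2}$. By \eqref{eq:B2} and \eqref{eq:flow},
$$\dot H\le-4(H/D)^{2/3}\dot D.$$
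So $H^{1/3}+4D^{1/3}$ is nonincreasing. Its limit at $\tau_-$ is $5(v_--v_+)^{1/3}$, which proves (ii).

(iii) The functions $v_1,v_2,c$ are monotone. They are bounded, by (ii) and because $c<2F[v_1,v_1,v_2]$. The limit is not in $\cW$, and its function $R$ satisfies $0\le R(v_+)\le R(v^*)$ by \eqref{eq:R12}. By concavity, this is possible only if $R(v_+)=0$.

(iv) In case (B), a nonsymmetric orbit has $v_++v^*<0$, by Lemma \ref{lem:kink} in the Appendix. So in both cases the limiting function satisfies $R(v^*)>0$. By concavity, $R>0$ on $(v_+,v^*]$ and $R'(v_+)>0$. Thus $q-F$ has a double zero at $v_+$ and a simple one at $v^*$, and the limit is a solitary wave. By Fatou's lemma $\Xi\to\infty$. The part of a period spent outside any given neighborhood of $v_+$ has bounded length, so $\langle v\rangle\to v_+$.

The speed $s=s_2$ is increasing and smaller than $c$, hence has a limit $s_+\le c_+$. The first equation of \eqref{eq:W} reads $\dif((c-s)k)=-k\,\dif s$. Since $k$ decreases to zero,
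$$(c-s)\,k(s)=\int_s^{s_+}k\le(s_+-s)\,k(s).$$
Therefore $c\le s_+$ along the orbit, and $s_+=c_+$. Together with Proposition \ref{prop:harm}, this completes the proof.
\end{proof}

\subsection{Shocks with prescribed endstates}

\begin{theorem}\label{thm:main}
Assume either (A) and $v_+<v_-$ in $I$, or (B) and $v_+<v_-<0$. Then there is a dispersive shock from $v_-$ to $v_+$. It is a rarefaction wave of the second field of \eqref{eq:W}. From its harmonic edge to its soliton edge, the trough $v_1$ and the wavenumber $k$ decrease strictly, while the crest $v_2$ and the speed $c$ increase strictly. In case (A), the crest of the leading soliton satisfies
$$v_--v_+<v^*-v_+\le125\,(v_--v_+).$$
\end{theorem}

\begin{proof}
Let us denote the prescribed states by $w_\pm$, and keep $v_\pm$ for the limits along orbits. It is enough to find an orbit in $\cW_+$ with $v_\pm=w_\pm$. In case (B) such an orbit is not symmetric, because $w_-\ne0$.

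\emph{Step 1: an approximate problem.} Let $\varepsilon>0$ be small. Let $z>w_++\varepsilon$, and in case (B) require also $z\le-w_+-\varepsilon$. Consider the triple with $v_1=w_++\varepsilon$ and $v_2=z$, in which $c$ is determined by $R(w_+-\varepsilon)=0$. By \eqref{eq:R12} we have $R(v_2)\ge R(v_1)$, and then $R(v_1)>0$ by \eqref{eq:min}. So this triple belongs to $\cW_+$.

At later times on its orbit, $q>F$ at the point $w_+-\varepsilon$. Hence $v_1$ cannot reach this point. So Proposition \ref{prop:sol} applies, and $|v_+-w_+|\le\varepsilon$.

By Proposition \ref{prop:harm}, $v_-$ is a continuous function of $z$. It is smaller than $z$, hence smaller than $w_-$ when $z$ is close to $w_++\varepsilon$. In case (A) it tends to $+\infty$ with $z$, by Proposition \ref{prop:sol}(ii). In case (B) it vanishes at $z=-w_+-\varepsilon$. We may thus choose $z$ so that $v_-=w_-$.

\emph{Step 2: compactness.} On the orbit just found, let $P_\varepsilon$ be the point where $v_1=(w_-+w_+)/2$. By Proposition \ref{prop:sol}(ii), all the intervals $[v_1,v_2]$ of these orbits lie in a compact subset of $I$ that does not depend on $\varepsilon$. By Proposition \ref{prop:sol}(iii), the final speeds $c_+$ are bounded. By Lemma \ref{lem:c}, $c$ is then bounded along the whole orbits, uniformly in $\varepsilon$.

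Along a sequence $\varepsilon\to0$, the points $P_\varepsilon$ therefore converge to a triple $P$, with $w_+<v_1<w_-\le v_2$. At $P$ we have $R(w_+)\ge0$, by Proposition \ref{prop:sol}(i), and $R(v_2)\ge0$. So \eqref{eq:min} and \eqref{eq:R12} give $0<R(v_1)\le R(v_2)$, and $P\in\cW_+$.

\emph{Step 3: the endstates.} By continuity of $v_-$, the orbit through $P$ has $v_-=w_-$. Each of its points is a limit of points of the approximate orbits, by continuous dependence on initial data. Hence $v_1\ge w_+$ and $R(w_+)\ge0$ all along it, and Proposition \ref{prop:sol} applies with some $v_+\ge w_+$. The function $R$ of the limiting triple satisfies
$$R(w_+)\ge0,\qquad R(v_+)=0,\qquad R(v^*)\ge0.$$
By \eqref{eq:min}, this excludes $w_+<v_+$.
\end{proof}

\section{Dispersive shocks in practice}\label{s:practice}

\subsection{General steps}

If $p'$ increases strictly as $v$ goes from $v_-$ to $v_+$, the step is resolved by the usual rarefaction wave $p'(v)=X/T$. In case (B) we also have, for each $w\ne0$, a \emph{kink} joining $-w$ to $w$ with speed $p(w)/w$. Indeed, the triple $(-|w|,|w|,p(w)/w)$ has $R(\pm w)=0$, and $R>0$ in between by \eqref{eq:min}. Note also that in case (B) the symmetry $v\mapsto-v$ provides dispersive shocks for $0<v_-<v_+$. The resulting patterns are those known for the defocusing modified KdV equation \cite{EHS}.

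\begin{corollary}
In case (A), every step is resolved by a rarefaction wave or a dispersive shock. In case (B), every step with $v_-\ne0$ is resolved as follows. If $v_-v_+\ge0$, there is a single rarefaction wave or dispersive shock. If $v_-v_+<0$, such a wave joins $v_-$ to $-v_+$ (it is absent if these are equal), and a strictly faster kink joins $-v_+$ to $v_+$.
\end{corollary}

\begin{proof}
Only the ordering of the speeds remains to be checked. By symmetry we may suppose that the intermediate state $w=-v_+$ is negative. The speed $p(w)/w$ of the kink is the mean of $p'$ over $[w,0]$. So it exceeds $p'(w)$, which is the largest speed in a rarefaction wave ending at $w$. It also equals $2F[w,w,-w]$. By \eqref{eq:R12}, the function $z\mapsto F[w,w,z]$ is strictly increasing on $[w,-w]$. As $v^*<-w$, the kink is faster than the soliton edge, whose speed is $2F[w,w,v^*]$.
\end{proof}

\subsection{Speed of the leading soliton}

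For (gKdV), El's method \cite{El} consists at the soliton edge in solving $\dif\tilde k/\dif v=-p''(v)/(3\tilde k)$ with $\tilde k(v_-)=0$, and in taking $p'(v_+)+\tilde k(v_+)^2$ as the speed. The outcome is
$$s_+^{\rm fit}=\tfrac13p'(v_+)+\tfrac23p'(v_-).$$
The following bound holds whatever the size of the jump. Its additional assumption is met by all the examples of case (A) in the Introduction.

\begin{theorem}\label{thm:speed}
Assume (A), $\kappa=1$ and $p''''\ge0$, and let $\delta=v_--v_+$. For every dispersive shock that is an orbit of the second field, in particular for those of Theorem \ref{thm:main}, we have $v^*-v_+\ge2\delta$ and
$$s_+\ \ge\ 2\int_0^1(1-\theta)\,p'(v_++2\delta\theta)\,\dif\theta\ =\ s_+^{\rm fit}+\frac{\delta^3}{45}\,p''''(z)$$
for some $z\in[v_+,v_++2\delta]$.
\end{theorem}

\begin{proof}
We claim that $v_1+v_2$ is nondecreasing along orbits. We work in the symmetric frame and set $\hat R=\ell^2R(v)$, so that $\psi=\hat R^{-3/2}$. By \eqref{eq:flow}, the claim amounts to $\hat R(1)\le\hat R(-1)$. Suppose that this fails.

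Since $p''''\ge0$ we have $R'''\ge0$, and so $\hat R'''\ge0$ by \eqref{eq:bol}. The odd function $O(y)=\hat R(y)-\hat R(-y)$ is then convex on $[0,1]$, with $O(0)=0<O(1)$. So there is $y_0\in[0,1)$ such that $O\le0$ on $[0,y_0]$, while $O$ is positive and increasing on $(y_0,1]$.

By Lemma \ref{lem:conv}(i), $U=\hat R^{1/2}$ is concave. Hence $E(y)=U(y)+U(-y)$ is nonincreasing on $[0,1]$, and $V(y)=U(y)-U(-y)=O/E$ is positive and increasing on $(y_0,1]$. It follows that
$$G(y):=y\hat a(y)\big(\psi(-y)-\psi(y)\big)=8y\hat a(y)\big((E-V)^{-3}-(E+V)^{-3}\big)$$
is nonpositive on $[0,y_0]$, and positive and increasing on $(y_0,1]$. Thus $G<G(1)$ on $[0,1)$. As $\pf\int_0^1\omega^{-3}=0$,
$$\cM[y\hat a\psi]=\pf\int_0^1\frac G{\omega^3}=\int_0^1\frac{G-G(1)}{\omega^3}<0.$$
This contradicts \eqref{eq:constraint}, and proves the claim.

Comparing the two edges, we get $v_++v^*\ge2v_-$. As $p''>0$,
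$$s_+=2F[v_+,v_+,v^*]\ge2F[v_+,v_+,v_++2\delta],$$
and the right-hand side is the integral in the statement.

Finally, $s_+^{\rm fit}$ is the Gauss--Radau approximation of this integral, with nodes $\theta=0,\frac12$ and weights $\frac13,\frac23$. This rule is exact for quadratic polynomials. By Hermite interpolation at $0,\frac12,\frac12$, its error equals
$$\frac{(2\delta)^3p''''(z)}6\int_0^12(1-\theta)\,\theta\,(\theta-\tfrac12)^2\,\dif\theta=\frac{\delta^3}{45}\,p''''(z).\qedhere$$
\end{proof}

For $p'=v^\sigma$ with $0<\sigma<1$, the fitted speed is thus too small at every strength, and
$$\liminf_{v_+/v_-\to0}\ \frac{s_+}{s_+^{\rm fit}}\ \ge\ \frac{3\cdot2^\sigma}{(\sigma+1)(\sigma+2)}.$$
For the Schamel equation, the right-hand side is $4\sqrt2/5>1.13$.

\appendix
\section{Orbits near a kink}

\begin{lemma}\label{lem:kink}
Assume (B). An orbit along which $v_1+v_2<0$ cannot converge, as $\tau\uparrow\tau_+$, to a triple $(v_+,-v_+,c_+)$.
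\end{lemma}

\begin{proof}
Suppose that it does. We regard $R$ as a function of $\xi\in[0,1]$, and set $r=v_1+v_2$ and $d=R(0)\le R(1)$. All estimates below hold for $\tau$ close to $\tau_+$, and $C$ denotes constants independent of $\tau$.

By Proposition \ref{prop:sol}(iii) and \eqref{eq:R12}, the limit of $R$ vanishes at $0$ and $1$. It is concave, symmetric about $1/2$, and positive in between. The function $\widetilde R(\xi)=R(1-\xi)$ is the one associated with the triple $(-v_2,-v_1,c)$. Hence $\|R-\widetilde R\|_{C^2}\le C|r|$.

For $j=0,1$, we view $M_j=R(0)^{2-j}m_j$ as a functional of $R$. Its values at $\widetilde R$ are $\widetilde M_0=R(1)^2m_4$ and $\widetilde M_1=R(1)m_3$. We claim that $M_j$ and $\widetilde M_j$ have the same finite, positive limit, and that
\begin{equation}\label{eq:lip}
|M_j-\widetilde M_j|\le C|r|\,|\log d|.
\end{equation}

Let $S$ be any function on the segment joining $R$ to $\widetilde R$. It is concave, and $S(0),S(1)\ge d$. By concavity, we can write $S(\xi)=S(0)+\xi\rho(\xi)$ with $\rho\ge1/C$ on $[0,\frac23]$, and we have $S(\xi)\ge(d+1-\xi)/C$ on $[\frac13,1]$. Let $\vartheta$ be a smooth cutoff, equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,1]$. We split the integral defining $M_j(S)$ accordingly.

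The part containing $1-\vartheta$ is $O(S(0))$. Its derivative along the segment is bounded by
$$C|r|\Big(1+\int_{1/3}^1(1-\xi)^{3/2}(d+1-\xi)^{-5/2}\,\dif\xi\Big)\le C|r|\,|\log d|.$$
In the part containing $\vartheta$ we substitute $\xi=S(0)u$. With $G_j=(1-\xi)^{5/2-j}\vartheta$, it becomes
$$(-1)^{j+1}\pf\int_0^\infty u^{j-3/2}\big(1+u\rho(S(0)u)\big)^{-3/2}G_j(S(0)u)\,\dif u.$$
By dominated convergence, this tends to $4\rho_*^{1/2}$ if $j=0$ and to $2\rho_*^{-1/2}$ if $j=1$, where $\rho_*>0$ is the slope at $0$ of the limit of $R$. The derivative of the integrand along the segment is bounded by $C|r|u^{j-1/2}(1+u)^{-3/2}$, and vanishes for $u>1/d$. Its integral is at most $C|r|\,|\log d|$. The claim follows.

Now let $X_1=a_0/R(0)$ and $X_2=a_2/R(1)$, so that $\dif v_2/\dif v_1=-X_2/X_1$ by \eqref{eq:flow}. Relation \eqref{eq:B1} can be rewritten as
$$(X_1-X_2)\big((X_1+X_2)M_0-2a_1M_1\big)=X_2^2(\widetilde M_0-M_0)+2a_1X_2(M_1-\widetilde M_1).$$
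Moreover $|a_1|\le(R(0)R(1)X_1X_2)^{1/2}=o(X_1+X_2)$. Hence $X_2/X_1\to1$, and \eqref{eq:lip} gives
$$\Big|\frac{\dif r}{\dif v_1}\Big|=\Big|1-\frac{X_2}{X_1}\Big|\le C|r|\,|\log d|.$$
As a function of $v$, $R$ is concave, nonnegative at $v_+$, and bounded away from zero at $v=0$. So $d\ge(v_1-v_+)/C$, and $|\log d|$ is integrable with respect to $v_1$ up to $v_+$. By Gronwall's lemma, $r$ cannot tend to zero unless it vanishes identically. This is a contradiction.
\end{proof}

\end{document}
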